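\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fin}{\mathit{Fin}}

\begin{document}

\title[$\ell_\infty/c_0$ is primary under PFA]{The Banach space $\ell_\infty/c_0$ is primary under the Proper Forcing Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

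\begin{abstract}
We prove that under the Proper Forcing Axiom every complemented subspace of $\ell_\infty/c_0$ is either injective or isomorphic to $\ell_\infty/c_0$. So PFA implies that $\ell_\infty/c_0$ is primary and has the Schroeder--Bernstein property. Drewnowski and Roberts obtained these two properties from the continuum hypothesis, and Dow showed that their method is not available under PFA. Our main tool is a lifting theorem which follows from OCA+MA: every operator from $\ell_\infty$ into $\ell_\infty/c_0$ has canonical liftings on all separable subalgebras, and these liftings agree with each other up to weakly null sequences of measures. It allows us to form $\ell_\infty$-sums of certain operators inside $\ell_\infty/c_0$ without having an $\ell_\infty$-sum of the space itself.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space is primary if, whenever it is written as a direct sum of two closed subspaces, one of them is isomorphic to the whole space. Drewnowski and Roberts proved in \cite{DR} that $\ell_\infty/c_0$ is primary under the continuum hypothesis. They showed in ZFC that one of the two summands contains a complemented copy of $\ell_\infty/c_0$, and then applied the decomposition method of Pe\l czy\'nski. The second step needs a complemented copy of $\ell_\infty(\ell_\infty/c_0)$ in $\ell_\infty/c_0$. Under CH it comes from a retraction of $\N^*=\beta\N\setminus\N$ onto the closure of a noncompact cozero set.

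Later work showed that this step cannot be repeated in other standard models. Brech and Koszmider \cite{BK} proved that $\ell_\infty(\ell_\infty/c_0)$ does not embed into $\ell_\infty/c_0$ in the Cohen model. Dow \cite{Dow}, motivated by the problem of primariness, proved that under the Proper Forcing Axiom (PFA) there is not even a linear extension operator from the closure of a noncompact cozero set to $\N^*$. This left open whether $\ell_\infty/c_0$ is primary under PFA. Koszmider and Rodr\'\i guez-Porras \cite{KR} proposed to develop a structure theory of operators on $\ell_\infty/c_0$ under forcing axioms, parallel to the theory of homomorphisms of $\wp(\N)/\Fin$ from \cite{Vel,Farah}. Assuming the Open Coloring Axiom and Martin's Axiom (OCA+MA), they proved that automorphisms without fountains or without funnels are locally trivial.

In this paper we develop such a theory for arbitrary operators, far enough to settle the problem of primariness under PFA.

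\begin{theorem}[PFA]\label{main}
Every complemented subspace of $\ell_\infty/c_0$ is either injective or isomorphic to $\ell_\infty/c_0$. Consequently:
\begin{enumerate}
\item $\ell_\infty/c_0$ is primary;
\item $\ell_\infty/c_0$ has the Schroeder--Bernstein property, that is, it is isomorphic to each of its complemented subspaces which contains a complemented copy of $\ell_\infty/c_0$.
\end{enumerate}
\end{theorem}

The question in (2) also goes back to \cite{DR}; see \cite{BK}. To describe the proof we need two classes of operators. We abbreviate $\ell_\infty/c_0$ to $E$.

\begin{definition}
Let $R:\ell_\infty\to E$ be an operator, and let $R_A(f)=R(f\chi_A)$ for $A\subseteq\N$.
\begin{enumerate}
\item A matrix is a bounded sequence $M=(m_k)_{k\in\N}$ in $\ell_1$. We call $R$ a matrix operator if it is of the form $[M](f)=[(m_k(f))_k]$.
\item An ideal on $\N$ is c.c.c.\ over Fin if it meets every uncountable almost disjoint family of infinite sets. We call $R$ negligible if the ideal $\{A:R_A=0\}$ is c.c.c.\ over Fin.
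\end{enumerate}
An operator on $E$ is given one of these names if its composition with the quotient map $\ell_\infty\to E$ has it.
\end{definition}

The proof consists of four steps. The first one is preparatory, and the main novelty lies in the second and the third.
\begin{itemize}
\item (OCA+MA) Every operator $R:\ell_\infty\to E$ is the sum of a matrix operator and a negligible operator (\ref{decomposition}).
\item (OCA+MA) On each separable subalgebra of $\ell_\infty$ generated by projections, $R$ has a canonical lifting by a sequence of measures. Any two of these liftings differ, on their common domain, by a weakly null sequence (\ref{canonical}). Hence $R$ extends canonically to the bounded Baire functions on $\beta\N$ (\ref{baire}).
\item (PFA) If $N_1,N_2$ are negligible operators on $E$, then the operator $(x_j)_j\mapsto(N_1N_2x_j)_j$ on $\ell_\infty(E)$ factors through $E$ (\ref{sums}).
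\item (PFA) $X\oplus E$ is isomorphic to $E$ for every complemented subspace $X$ of $E$ (\ref{absorption}).
\end{itemize}

The first step does not reduce the problem to matrices, because negligible operators can be large. Some of them are surjective (\cite[Section 3]{KR}), and some are projections with range not isomorphic to $\ell_\infty$ (see Section \ref{final}). The second step gives information on exactly these operators. An arbitrary lifting on a separable subalgebra is unique only up to a weak$^*$ null sequence of measures. Weakly null sequences are much smaller, since they are uniformly countably additive. This is what lets us put infinitely many copies of an operator side by side in $E$. The third step then replaces the missing $\ell_\infty$-sum of the space in an argument of the Pe\l czy\'nski--Eilenberg type.

Several ingredients come from earlier work. The first step is a linear analogue of the OCA lifting theorem of Farah \cite{Farah}. Its proof uses the coloring and the diagonalization of Veli\v ckovi\'c \cite{Vel}, applied at those coordinates where the operator almost attains its norm. For uniformization we use the principle OCA$^\#$ of De Bondt, Farah and Vignati \cite{DFV}. Two theorems of Kalton and Roberts \cite{KaR} are used, one in the first step and one in the third. The third step also uses the result of \cite{BJP,Vel2} on von Neumann's problem, and coherent families of functions in the style of Koszmider \cite{Kos}.

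The sections are as follows.

\setcounter{tocdepth}{1}
\tableofcontents

All spaces are real and all operators are bounded and linear. We use the following notation.
\begin{itemize}
\item $[f]$ -- the class of $f\in\ell_\infty$ in $E=C(\N^*)$
\item $\subseteq_*$, $=_*$ -- inclusion and equality up to a finite set
\item $L$ -- the set $\{0,\dots,L-1\}$, when $L\in\N$ is used as a set
\item $m|A$, $m(A)$ -- the vector $m\chi_A$ and the number $m(\chi_A)$, for $m\in\ell_1$
\item $P_B$ -- the restriction map from $E$ onto $\ell_\infty(B)/c_0(B)$
\item $T^\infty$ -- the operator $(x_j)_j\mapsto(Tx_j)_j$ between $\ell_\infty$-sums
\item $X\sim Y$ -- the Banach spaces $X$ and $Y$ are isomorphic
\item $z\wedge z'$ -- the longest common initial segment of distinct $z,z'\in2^\N$
\item $M(\Delta)$ -- the space of Radon measures on a compact space $\Delta$
\end{itemize}
Subsets of $\N$ are identified with points of the Cantor space whenever we speak of Baire category.

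\section{Matrix operators and negligible operators}

\subsection{Set-theoretic assumptions}

PFA implies OCA, MA and the P-ideal dichotomy, and OCA+MA implies $\bb=\cc=\omega_2$; see \cite{Tod,Tod2}. OCA says that a symmetric open irreflexive relation on a separable metrizable space $X$ either has an uncountable clique, or $X$ is a countable union of independent sets. We also need the following consequence, called OCA$^\#$.

\begin{theorem}[OCA; {\cite[Section 3]{DFV}}]\label{sharp}
Let $X$ be separable and metrizable. For $n\in\N$ let $\V_n$ be a countable family of symmetric open subsets of $X^2$ which miss the diagonal, and suppose that $\bigcup\V_{n+1}\subseteq\bigcup\V_n$. Then one of the following holds.
\begin{enumerate}
\item $X=\bigcup_nX_n$, where $X_n^2\cap\bigcup\V_n=\emptyset$ for each $n$.
\item There are an uncountable $Z\subseteq2^\N$, distinct points $x_z\in X$ for $z\in Z$, and sets $V_t\in\V_{|t|}$, such that $(x_z,x_{z'})\in V_{z\wedge z'}$ for all distinct $z,z'\in Z$.
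\end{enumerate}
\end{theorem}

The sequences $t$ of the form $z\wedge z'$ will be called the splitting nodes of $Z$. Our uses of MA are collected in Lemma \ref{martin}.

\subsection{Basic properties}

Let $\J$ be c.c.c.\ over Fin. Then $\J$ contains all finite sets. If $(s_i)$ is a sequence of pairwise disjoint finite sets, then the union of some infinite subsequence belongs to $\J$. It follows that $\J$ is nonmeager. Here and in the Appendix we use the following standard fact (\cite[Theorem 5.2]{Blass}): for every comeager subset of $\wp(\N)$ there are a partition of $\N$ into finite intervals and a set $w$ such that the comeager set contains every set which agrees with $w$ on infinitely many of the intervals.

\begin{lemma}\label{norm}
If $M$ is a matrix and $\J$ is c.c.c.\ over Fin, then
$$\|[M]\|=\limsup_k\|m_k\|=\sup_{A\in\J}\|[M]_A\|.$$
In particular, the matrix operators form a closed subspace, and the only negligible one is $0$.
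\end{lemma}

\begin{proof}
Let $r=\limsup\|m_k\|$. Only $r\le\sup_{A\in\J}\|[M]_A\|$ needs a proof. Choose $k_i\to\infty$ such that $\|m_{k_i}\|\to r$ and $m_{k_i}\to m$ coordinatewise. We may assume that there are pairwise disjoint finite sets $s_i$ with $\|(m_{k_i}-m)|(\N\setminus s_i)\|\to0$. Then $\|m\|+\|m_{k_i}|s_i\|\to r$. Let $A\in\J$ consist of a large $L$ and of infinitely many of the $s_i$. Evaluate $[M]$ at the function supported in $A$ which has the signs of $m$ on $L$ and the signs of $m_{k_i}$ on each chosen $s_i$.

So the matrix operators form an isometric copy of $\ell_\infty(\ell_1)/c_0(\ell_1)$, which is complete.
\end{proof}

\begin{lemma}[$\bb>\omega_1$]\label{singular}
Let $N$ be a negligible operator on $E$. Suppose that $x_\alpha\in E$ for $\alpha<\omega_1$, and that the finite sums $\sum\pm x_\alpha$ over distinct indices form a bounded set. Then $Nx_\alpha=0$ for all but countably many $\alpha$. Consequently, the negligible operators on $E$ form a two-sided ideal.
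\end{lemma}

\begin{proof}
Let $\J$ be c.c.c.\ over Fin, and let $(A_\alpha)_{\alpha<\omega_1}$ be such that any $n+1$ of its terms have finite intersection. We show by induction on $n\ge1$ that all but countably many $A_\alpha$ are in $\J$. For $n=1$ this is the definition. Let $n>1$. For a fixed $\alpha$, the countably many sets $A_\alpha\cap A_{\beta_1}\cap\dots\cap A_{\beta_{n-1}}$, with distinct $\beta_i<\alpha$, are almost disjoint from every $A_\gamma$ with $\gamma>\alpha$. Since $\bb>\omega_1$, some $B_\alpha\subseteq A_\alpha$ almost includes the former sets and is almost disjoint from the latter. The $B_\alpha$ are pairwise almost disjoint, and any $n$ of the sets $A_\alpha\setminus B_\alpha$ have finite intersection. So the inductive hypothesis applies to both families.

Now let $x_\alpha=[f_\alpha]$ and $\varepsilon>0$. The sets $A_\alpha=\{k:|f_\alpha(k)|>\varepsilon\}$ satisfy the above assumption for a large $n$. Hence $N[f_\alpha\chi_{A_\alpha}]=0$, and so $\|Nx_\alpha\|\le\varepsilon\|N\|$, for all but countably many $\alpha$.

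Negligible operators clearly form a left ideal. To see that $NT$ is negligible, apply the first part to $x_\alpha=T[g_\alpha]$, where the $g_\alpha$ have norm one and almost disjoint supports.
\end{proof}

\section{The matrix part of an operator under OCA+MA}

\begin{theorem}[OCA+MA]\label{decomposition}
Every operator $R:\ell_\infty\to E$ is the sum of a unique matrix operator and a negligible operator.
\end{theorem}

We call this matrix operator, and also any matrix which defines it, the matrix part of $R$. The uniqueness follows from \ref{norm}. We first find matrices on many subsets of $\N$ and then put them together.

\subsection{Local matrices}

\begin{proposition}[OCA+MA]\label{local}
For every operator $R:\ell_\infty\to E$, the ideal $\J_R=\{A:R_A\text{ is a matrix operator}\}$ is c.c.c.\ over Fin.
\end{proposition}

\begin{proof}
Let $d(A)$ be the distance from $R_A$ to the space of matrix operators. The function $d$ is monotone and subadditive, it vanishes on finite sets, and $\J_R=\{A:d(A)=0\}$ by \ref{norm}. Suppose that the proposition fails, and put $\delta=10^{-8}$.

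By \ref{martin}(1) and subadditivity, there is $e:\N\to2^{<\N}$ with $|e(k)|=k$ such that the sets
$$D_K=\{k:e(k)\text{ is an initial segment of a member of }K\}$$
satisfy $d(D_{\{r\}})>0$ for uncountably many $r\in2^\N$. If $K,K'\subseteq2^\N$ are disjoint and compact, then $D_K\cap D_{K'}$ is finite.

\textsc{Claim 1:} We may assume that $\|R\|\le1$ and that there is an uncountable family $\K$ of pairwise disjoint compact sets such that each $D_K$, for $K\in\K$, includes infinitely many pairwise disjoint sets with $d>1-\delta/6$.

Let $t>0$ be the supremum of the numbers $t'$ for which some uncountable disjoint family of compact sets $K$ satisfies $d(D_K)>t'$. Put $\eta=\delta/12$, and let $\K_0$ be such a family for $t'=(1-\eta)t$. Applying \ref{martin}(2) twice, we find uncountable disjoint families $\K_1,\K_2$ of compact sets such that each member of $\K_{i+1}$ includes uncountably many members of $\K_i$. Some $K^*\in\K_2$ has $d(D_{K^*})<(1+\eta)t$. Replace $R$ by $(R_{D_{K^*}}-[M])/((1+\eta)t)$, where the matrix $M$ witnesses this inequality, and let $\K=\{K\in\K_1:K\subseteq K^*\}$. Since $(1-\eta)/(1+\eta)>1-\delta/6$, the claim follows.

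For $f$ in the unit ball of $\ell_\infty$ fix $\Phi(f)\in[-1,1]^\N$ with $[\Phi(f)]=Rf$, and write $\Phi(a)$ for $\Phi(\chi_a)$. Put
$$B(g,r)=\{k:\Phi(g)(k)>1-r\}.$$
In the rest of the proof, $g$ and $h$, with or without indices, belong to the unit ball. If they have disjoint supports, then $\|R(g\pm h)\|\le1$, and therefore
\begin{equation}\label{saturation}
\limsup_{k\in B(g,r)}|\Phi(h)(k)|\le r.
\end{equation}

\textsc{Claim 2:} There are a set $A$, pairwise disjoint sets $A_j\subseteq A$ with $d(A_j)>1-\delta/6$ for $j\in\N$, and continuous maps $\Psi_n:\wp(A)\to[-1,1]^\N$ with the following property. For every $a\subseteq A$ and every $g$ supported in $A$ there is $n$ such that
$$|\Psi_n(a)(k)-\Phi(a)(k)|\le16\delta\quad\text{for all }k\in B(g,7\delta).$$

Let $X$ be the set of quadruples $(K,A,a,B)$, where $K\in\K$, $a\subseteq A\subseteq D_K$, and $B=B(g,7\delta)$ for some $g$ supported in $A$. Give $X$ the separable metrizable topology generated by the four coordinates and by $\Phi(a)$, using the Vietoris topology for $K$. Join $(K,A,a,B)$ and $(K',A',a',B')$ if
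\begin{enumerate}
\item[(i)] $K\cap K'=\emptyset$ and $a\cap A'=a'\cap A$, and
\item[(ii)] $|\Phi(a)(k)-\Phi(a')(k)|>16\delta$ for some $k\in B\cap B'$.
\end{enumerate}
This relation is open, because near a pair with $K\cap K'=\emptyset$ the sets $A\cap A'$ are included in a fixed finite set.

Suppose that there is an uncountable clique, and let $y$ be the union of its third coordinates. Then $y\cap A=a$ for each of its members. So \eqref{saturation} gives $k_0$ such that $|\Phi(y)(k)-\Phi(a)(k)|<8\delta$ for $k\in B\setminus k_0$. There are two members with the same $k_0$ whose sequences $\Phi(a)$ differ by less than $\delta$ below $k_0$. They violate (ii). By OCA, $X$ is a union of independent sets $X_n$.

For all $n,k,L\in\N$ and $\sigma\subseteq L$, choose an element of $X_n$ with $k\in B$ and $a\cap L=\sigma$, if there is one. Call it the representative of $(n,k,L,\sigma)$. Fix $K\in\K$ which occurs in no representative. Choose $L_0<L_1<\dots$ so that $D_K\cap D_{K'}\subseteq L_{i+1}$ whenever $K'$ occurs in the representative of some $(n,k,L_i,\sigma)$ with $n,k\le i$.

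For $I\subseteq\N$ put $G_I=\bigcup_{i\in I}[L_i,L_{i+1})$. If $I_1,\dots,I_p$ are almost disjoint and $D\subseteq\N$, then $\sum_qR_{D\setminus G_{I_q}}$ differs from $pR_D-R_{D\cap\bigcup_qG_{I_q}}$ by a matrix operator. Hence
$$(p-1)d(D)\le\sum_{q\le p}d(D\setminus G_{I_q}).$$
So in an almost disjoint family all but countably many $I$ satisfy $d(D\setminus G_I)=d(D)$. By Claim 1 there is thus an infinite $I$ such that $A=D_K\setminus G_I$ includes sets $A_j$ as required.

Given $n,k$ and $a\subseteq A$, let $i$ be the least element of $I$ with $i\ge n,k$. If $(n,k,L_i,a\cap L_i)$ has a representative $(K',A',a',B')$, put $\Psi_n(a)(k)=\Phi(a')(k)$. Otherwise put $\Psi_n(a)(k)=0$. The map $\Psi_n$ is continuous. If $(K,A,a,B)\in X_n$ and $k\in B$, then the representative exists and $A\cap A'\subseteq L_i$, so (i) holds. Hence (ii) fails, which proves the claim.

\textsc{Claim 3:} There is a countable set $\{M^l:l\in\N\}$ of matrices, with rows of norm at most $2$, which has the following property. If $g$ is supported in $A$, $B\subseteq B(g,7\delta)$ is infinite, and $P_BR_A$ is within $1/100$ of a matrix operator, then $\|P_B(R_A-[M^l])\|\le1/4$ for some $l$.

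For $n,L\in\N$ and $\sigma\subseteq A\cap L$ define a matrix $M$ with rows in $\ell_1(A)$ as follows. For $i\in A\cap L$ let $m_k(i)=\Phi(\{i\})(k)$. Let $m_k|(A\setminus L)$ minimize, up to $\delta$, the quantity
\begin{equation}\label{defect}
\sup_{a\subseteq A\setminus L}|\Psi_n(\sigma\cup a)(k)-\Psi_n(\sigma)(k)-m(a)|
\end{equation}
over $m\in\ell_1(A\setminus L)$. These rows are bounded.

Suppose that $\|P_B(R_A-[M'])\|\le\varepsilon=1/100$, where $M'$ has rows in $\ell_1(A)$. By Claim 2, the closed sets
$$\{a\subseteq A:|\Psi_n(a)(k)-m'_k(a)|\le17\delta+\varepsilon\text{ for all }k\in B\setminus k_0\},\qquad n,k_0\in\N,$$
cover $\wp(A)$. One of them includes a basic open set $\{a:a\cap L=\sigma\}$. Let $M$ correspond to these $n,L,\sigma$. For $k\in B\setminus k_0$, the vector $m'_k|(A\setminus L)$ makes \eqref{defect} at most $2(17\delta+\varepsilon)$. Hence $\|(m_k-m'_k)|(A\setminus L)\|\le8(17\delta+\varepsilon)+2\delta$. Also $\limsup_{k\in B}\|(m_k-m'_k)|L\|\le\varepsilon$. Therefore $\|P_B(R_A-[M])\|\le10\varepsilon+138\delta<1/4$. Finally, replace by $0$ all rows of norm greater than $2$ in these countably many matrices. By \ref{norm}, this changes only finitely many rows of $M$ with indices in $B$.

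\textsc{Claim 4:} For all $j$ and $l$ there is $g$ supported in $A_j$ such that $m^l_k(g)<1/2$ for infinitely many $k\in B(g,\delta)$.

Otherwise every $g$ supported in $A_j$ satisfies
$$\limsup_k\Bigl(\Phi(g)(k)-\frac\delta3m^l_k(g)\Bigr)\le\max\Bigl\{1-\frac\delta6,\ 1-\delta+\frac{2\delta}3\Bigr\}=1-\frac\delta6.$$
The same holds for $-g$, and so $d(A_j)\le1-\delta/6$, a contradiction.

Re-enumerate the sets $A_j$ as $A_{i,l}$, and let $g_{i,l}$ be given by Claim 4 for $A_{i,l}$ and $M^l$. Put $A^i=\bigcup_lA_{i,l}$, $g_i=\sum_lg_{i,l}$, $g=\sum_ig_i$ and $B_i=B(g_i,3\delta)$. By \eqref{saturation},
$$B(g_{i,l},\delta)\subseteq_*B_i\subseteq_*B(g,7\delta).$$
By Claim 2 and \eqref{saturation}, the sets
$$S_n=\Bigl\{a\subseteq\bigcup_iA^i:\ \limsup_{k\in B_n}|\Psi_n(a)(k)-\Phi(a\cap A^n)(k)|\le19\delta\Bigr\}$$
cover $\prod_i\wp(A^i)$. Apply \ref{category} to obtain $n$, sets $a_i\subseteq A^i$ for $i<n$, and open sets $O$ and $O'$. For $a\in O$ and $b\in O'$ write $\Psi(a,b)=\Psi_n(a_0\cup\dots\cup a_{n-1}\cup a\cup b)$. By the Kuratowski--Ulam theorem, the Borel set
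$$\{(a,b,b'):\limsup_{k\in B_n}|\Psi(a,b)(k)-\Psi(a,b')(k)|\le38\delta\}$$
is comeager in $O\times O'\times O'$. Fix $b'$ for which its section is comeager. Then
$$\limsup_{k\in B_n}|\Psi(a,b')(k)-\Phi(a)(k)|\le57\delta$$
for comeager many $a\in O$. By \ref{ulam}, $P_{B_n}R_{A^n}$ is within $6000\cdot57\delta$ of a matrix operator. By \eqref{saturation}, $\|P_{B_n}R_{A\setminus A^n}\|\le3\delta$. So Claim 3 gives $l$ with $\|P_{B_n}(R_A-[M^l])\|\le1/4$. But by Claim 4 the value of this operator at $g_{n,l}$ has norm at least $1/2-\delta$. This contradiction completes the proof.
\end{proof}

\subsection{From local matrices to a global one}

\begin{proof}[Proof of Theorem \ref{decomposition}]
Let $[f_i]=R\chi_{\{i\}}$. If $L(k)\to\infty$ slowly enough, the rows $(f_i(k))_{i<L(k)}$ form a matrix whose operator agrees with $R$ on $c_0$. So we may assume that $R$ vanishes on $c_0$ and that $\|R\|\le1$. For $A\in\J_R$ fix a matrix $M^A$, with rows in the unit ball of $\ell_1(A)$, such that $R_A=[M^A]$. Its columns tend to $0$, and by \ref{norm}
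\begin{equation}\label{coherence}
\|(m^A_k-m^{A'}_k)|(A\cap A')\|\to0\qquad\text{for }A,A'\in\J_R.
\end{equation}
It is enough to find, for each $0<\varepsilon<1$, a matrix $M$ with $\|R_A-[M]_A\|\le5\varepsilon$ for all $A\in\J_R$. Indeed, by \ref{local} and \ref{norm} the operators $[M]$ then converge, as $\varepsilon\to0$, to a matrix operator which agrees with $R$ on every $A\in\J_R$.

Topologize $\J_R$ by the map $A\mapsto(A,M^A)\in\wp(\N)\times[-1,1]^{\N\times\N}$. A disagreement between $A$ and $A'$ is a triple $(k,s,w)$, where $s\subseteq A\cap A'$ is finite, $w\in\ell_1(s)$ is rational, $\|w\|>\varepsilon$, and
$$\sum_{i\in s}\bigl||m^A_k(i)-m^{A'}_k(i)|-w(i)\bigr|<\varepsilon/4.$$
Note that $\|w\|\le3$. Let $(l_n)$ be a fast increasing sequence of integers. Each list of $l_n$ triples with pairwise disjoint sets $s\subseteq\N\setminus n$ determines the open set of those pairs for which all the triples are disagreements. Let $\V_n$ be the family of these open sets.

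Suppose that \ref{sharp}(2) holds, with sets $A_z$ for $z\in Z$. Enumerate the splitting nodes as $t_0,t_1,\dots$ in order of length, so that $j<2^{|t_j|+1}$. From the list at $t_j$ choose recursively a triple $(k_j,s_j,w_j)$ with $\sum_{i<j}\|w_i|s_j\|<2^{-j}\varepsilon/8$. This is possible if $l_n$ grows fast enough, since the average of this sum over the list is at most $3j/l_{|t_j|}$. The sets $s'_j=s_j\setminus\bigcup_{i>j}s_i$ are pairwise disjoint, and
\begin{equation}\label{conflict}
\|(m^{A_z}_{k_j}-m^{A_{z'}}_{k_j})|s'_j\|>\varepsilon/2\qquad\text{if }z\wedge z'=t_j.
\end{equation}
For a compact $K\subseteq2^\N$, let $D$ be the union of those $s'_j$ for which $t_j$ is an initial segment of a member of $K$. Disjoint sets $K$ give almost disjoint sets $D$. By \ref{martin}(2) and \ref{local}, there is $K$ with $K\cap Z$ uncountable and $D\in\J_R$. By \eqref{coherence}, for each $z\in K\cap Z$ there is $L$ such that
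$$\|(m^{A_z}_k-m^D_k)|(A_z\cap D\setminus L)\|<\varepsilon/4\quad\text{for all }k.$$
There are $z,z'\in K\cap Z$ with the same $L$ and with $|z\wedge z'|\ge L$. They contradict \eqref{conflict}.

So \ref{sharp}(1) holds. Fix $n$ such that $X_n$ is nonmeager in $\wp(\N)$.

\textsc{Claim:} There are a matrix $M$, $L\in\N$ and a nonmeager $Y\subseteq\J_R$ such that $\|(m_k-m^A_k)|(A\setminus L)\|\le2\varepsilon$ for all $A\in Y$ and all $k$.

Suppose not. Let $Y_0,Y_1\subseteq\J_R$ be nonmeager and let $L\in\N$. Increase $L$ so that every finite subset of $\N\setminus L$ is included in nonmeager many members of $Y_1$. For each $k$ and $L'>L$ there is $v_{k,L'}$ in the unit ball of $\ell_1([L,L'))$ such that nonmeager many $A\in Y_1$ include $[L,L')$ and satisfy $\|m^A_k|[L,L')-v_{k,L'}\|<\varepsilon/2$. Let $m_k$ be a coordinatewise cluster point of $(v_{k,L'})_{L'}$. By our assumption, there are $k$ and a finite $s\subseteq\N\setminus L$ such that nonmeager many $A\in Y_0$ include $s$ and satisfy $\|(m_k-m^A_k)|s\|>2\varepsilon$. Also, nonmeager many $A'\in Y_1$ include $s$ and satisfy $\|(m_k-m^{A'}_k)|s\|<\varepsilon$. So we can shrink $Y_0$ and $Y_1$ to nonmeager sets such that each pair in $Y_0\times Y_1$ has a disagreement on $s$. Doing this $l_n$ times with increasing $L\ge n$, starting from $Y_0=Y_1=X_n$, gives a pair in $X_n^2\cap\bigcup\V_n$. This proves the claim.

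Increase $L$ so that every finite subset of $\N\setminus L$ is included in a member of $Y$, and replace the first $L$ columns of $M$ by $0$. Then $\limsup_k\|m_k|s\|\le2\varepsilon$ for every finite $s$. Suppose that $\|R_A-[M]_A\|>5\varepsilon$ for some $A\in\J_R$. Then there are $k_i\to\infty$ and pairwise disjoint finite sets $s_i\subseteq A\setminus L$ with $\|(m_{k_i}-m^A_{k_i})|s_i\|>3\varepsilon$. Some $A'\in Y$ includes infinitely many of the $s_i$, and this contradicts \eqref{coherence}.
\end{proof}

\section{Canonical liftings on separable subalgebras}

We assume OCA+MA throughout this section. If $\C$ is a countable subalgebra of $\wp(\N)$, then $\Delta_\C$ denotes its Stone space. We identify members of $\C$ with clopen subsets of $\Delta_\C$, and $C(\Delta_\C)$ with the closure in $\ell_\infty$ of the $\C$-simple functions, that is, of the span of $\{\chi_a:a\in\C\}$.

We use Grothendieck's criterion (\cite[Chapter VII]{Diestel}). A bounded set $\mathcal W\subseteq M(\Delta_\C)$ is relatively weakly compact if, and only if, $\sup_{\mu\in\mathcal W}|\mu(a_l)|\to0$ for each disjoint sequence $(a_l)$ in $\C$. In that case the variations of the members of $\mathcal W$ are uniformly countably additive.

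\subsection{Diagonals}

Let $R:\ell_\infty\to E$ be an operator. A test sequence is a bounded sequence $h=(h_k)_{k\in B}$ in $\ell_\infty$ with pairwise disjoint supports, where $B\subseteq\N$ is infinite. Let $(m_k)$ be the matrix part of the operator
$$R^h:\ell_\infty(B)\to E,\qquad R^h(c)=R\Bigl(\sum_{l\in B}c_lh_l\Bigr),$$
and put $\gamma_k(h)=m_k(k)$ for $k\in B$. This sequence is determined up to a null sequence, and it depends linearly on $R$.

\begin{lemma}\label{diagonal}
\begin{enumerate}
\item $\limsup_k|\gamma_k(h)|\le\|R\|\sup_k\|h_k\|$.
\item Let $g$ be a test sequence and let $(m_k)$ be the matrix part of $R^g$. Suppose that $h_k=\sum_{l\in F_k}c_{k,l}g_l$ for $k\in B$, with pairwise disjoint finite sets $F_k$ and bounded coefficients. Then $\gamma_k(h)-\sum_{l\in F_k}c_{k,l}m_k(l)\to0$. In particular, $\gamma$ is compatible with passing to subsequences.
\item If $Rf=[(\varphi_k(f))_k]$ for a bounded sequence $(\varphi_k)$ of functionals on $\ell_\infty$, then $\gamma_k(h)-\varphi_k(h_k)\to0$.
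\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \ref{norm}. In (2), $R^h$ is the composition of $R^g$ with an operator given by a matrix with finite, pairwise disjoint columns. Such a composition preserves both matrix operators and negligible operators. For (3), split each functional $c\mapsto\varphi_k(\sum c_lh_l)$ into an element of $\ell_1(B)$ and a measure on $B^*$. Countably many measures on $B^*$ define a negligible operator.
\end{proof}

\begin{theorem}[OCA+MA]\label{canonical}
Let $R:\ell_\infty\to E$ be an operator. For every countable algebra $\C\subseteq\wp(\N)$ there are measures $\mu^\C_k\in M(\Delta_\C)$, of norm at most $9\|R\|$, such that
\begin{enumerate}
\item $Rf=[(\mu^\C_k(f))_k]$ for every $f\in C(\Delta_\C)$;
\item $\gamma_k(h)-\mu^\C_k(h_k)\to0$ for every test sequence $h$ of $\C$-simple functions.
\end{enumerate}
If $\C\subseteq\D$, then the restrictions of the $\mu^\D_k$ to $\C$ differ from the $\mu^\C_k$ by a weakly null sequence in $M(\Delta_\C)$.
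\end{theorem}

Fix $\C$, and let $\Delta=\Delta_\C$. Define a seminorm on operators by
$$\theta(R)=\sup_h\limsup_k|\gamma_k(h)|,$$
where $h$ runs over the test sequences of $\C$-simple functions of norm at most one. We will reduce $\theta(R)$ by a fixed factor, by subtracting a liftable operator.

\subsection{Pieces of almost maximal mass}

In this subsection $\theta(R)=1$ and $\delta=10^{-3}$. Write $\C$ as an increasing union of finite algebras $\C_L$, and let $\|\cdot\|_L$ be the total variation norm computed on $\C_L$.

A \emph{piece} is a sequence $(s_k)_{k\in B}$ of pairwise disjoint members of $\C$, where $B$ is infinite. Subpieces are obtained by shrinking $B$. A \emph{resolution} of the piece is a sequence $(L_k,\nu_k)_{k\in B}$ such that $L_k\ge k$, $s_k\in\C_{L_k}$, $\nu_k$ is a rational-valued measure on $\C_{L_k}$ concentrated on $s_k$, and
$$\gamma_k\bigl((h_l\chi_{s_l})_{l\in B}\bigr)-\nu_k(h_k)\to0$$
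for every bounded sequence of $\C_{L_k}$-measurable functions $h_k$.

Resolutions exist for every choice of sufficiently large $L_k$: apply \ref{diagonal}(2) to the characteristic functions of the atoms of $\C_{L_k}$ inside $s_k$. Two resolutions of one piece satisfy $\|\nu_k-\nu'_k\|_{\min(L_k,L'_k)}\to0$. So increasing the $L_k$ can only increase, up to a null sequence, the quantities $\|\nu_k\|$, $|\nu_k|(W)$ and $\|\mu_k-\nu_k\|_{L_k}$ considered below. As $\theta(R)=1$, we always have $\limsup\|\nu_k\|\le1$.

\begin{definition}
Let $\lambda\in M(\Delta)$ be positive, let $p\in\N$ and let $\mu=(\mu_k)$ be a sequence in $M(\Delta)$.
\begin{enumerate}
\item A piece is heavy if $\liminf\|\nu_k\|>1-\delta$ for some resolution.
\item A piece is $p$-controlled by $\lambda$ if $\limsup|\nu_k|(W)\le\lambda(W)+2\delta$ for every resolution and every $W\in\C_p$.
\item $\mu$ is $\varepsilon$-correct on a piece if $\limsup\|\mu_k-\nu_k\|_{L_k}\le\varepsilon$ for every resolution.
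\end{enumerate}
\end{definition}

\begin{lemma}\label{onemeasure}
For every positive $\lambda\in M(\Delta)$ there are $p\in\N$ and a sequence $\mu$ of measures of norm at most $2$ which is $60\delta$-correct on every heavy piece that is $p$-controlled by $\lambda$.
\end{lemma}

\begin{proof}
Let $X$ be the set of all pieces together with a resolution. We regard $x\in X$ as a sequence whose $k$-th term is $(s_k,L_k,\nu_k)$ for $k\in B$, and is a dummy symbol otherwise. So $X$ is a subspace of a countable power of a countable discrete space. Call the term $(s,L,\nu)$ at $k$ \emph{$n$-active} if $k\ge n$ and
$$1-8\delta<\|\nu\|<2,\qquad\lambda(s)<4^{-n}\delta,\qquad|\nu|(W)<\lambda(W)+3\delta\ \text{ for }W\in\C_n.$$
Consider $k$ and two $n$-active terms $(s,L,\nu)$, $(s',L',\nu')$ at $k$ such that
\begin{equation}\label{far}
\|\nu-\nu'\|_{\min(L,L')}>50\delta.
\end{equation}
They determine the open set of those pairs in $X^2$ whose $k$-th terms are these two, in either order. Let $\V_n$ be the family of all such open sets.

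\textsc{Claim 1:} Alternative \ref{sharp}(2) does not hold.

Suppose that it does. For each splitting node $t$ of $Z$ we have $k_t\ge|t|$ and two $|t|$-active terms $(s_t,L_t,\nu_t)$, $(s'_t,L'_t,\nu'_t)$ which satisfy \eqref{far}. If $t$ is an initial segment of $z\in Z$, then one of the two is the $k_t$-th term of $x_z$. We denote that one by $(s^z_t,L^z_t,\nu^z_t)$.

The open set $U=\bigcup_t(s_t\cup s'_t)\subseteq\Delta$ has $\lambda(U)\le4\delta$. Let $W_n$ be the largest member of $\C_n$ included in $U$, and put
$$y_t=(s_t\cup s'_t)\setminus W_{|t|},\qquad L(t)=\max(L_t,L'_t).$$
The sets $W_n$ increase to $U$, and each of them meets only finitely many $y_t$. By partitioning each $W_{n+1}\setminus W_n$ finely enough, we get a disjoint sequence $(b_l)$ in $\C$ such that every atom of $\C_{L(t)}$ inside $y_t$ is a finite union of sets $b_l$. Let $(m_k)$ be the matrix part of $R^g$, where $g=(\chi_{b_l})_l$. Let $\beta_t$ be the measure on $\C_{L(t)}$, concentrated on $y_t$, which gives to such an atom the sum of the corresponding numbers $m_{k_t}(l)$.

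Every infinite set of splitting nodes has an infinite subset on which the $y_t$ are pairwise disjoint and the $k_t$ are distinct. Along such a subset, by \ref{diagonal}(2), the measures $\beta_t$ compute $\gamma$ on test sequences of $\C_{L(t)}$-measurable functions supported in $y_t$. This has two consequences. First, $\limsup_t\|\beta_t\|\le1$. Second, for each $z\in Z$, the variation of $\beta_t-\nu^z_t$ on $s^z_t\setminus W_{|t|}$, computed on $\C_{L^z_t}$, tends to $0$ as $t$ runs through the splitting nodes on $z$.

So there are $n_0$ and uncountably many $z$ such that, for all splitting nodes $t$ on $z$ of length at least $n_0$, this variation is less than $\delta$ and $\|\beta_t\|<1+\delta$. Take two such points $z,z'$ with $t=z\wedge z'$ of length at least $n_0$. By activity, $|\nu^z_t|(W_{|t|})<7\delta$. Hence $\beta_t$ has variation greater than $1-16\delta$ on $s^z_t$, and so less than $17\delta$ outside $s^z_t$. Thus
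$$\|\beta_t-\nu^z_t\|_{L^z_t}<\delta+7\delta+17\delta=25\delta.$$
The same holds for $z'$. This contradicts \eqref{far} and proves the claim.

Let $X=\bigcup X_n$ be as in \ref{sharp}(1). For all $n,k$ there is $\mu^n_k\in M(\Delta)$, of norm at most $2$, such that
\begin{equation}\label{candidate}
\|\mu^n_k-\nu\|_L\le50\delta\quad\text{whenever $(s,L,\nu)$ is an $n$-active $k$-th term of some $x\in X_n$.}
\end{equation}
Indeed, if there is such a term with the largest $L$, take a norm-preserving extension of its measure. If the $L$ are unbounded, take a weak$^*$ cluster point of such extensions as $L\to\infty$. If there are no such terms, take $0$.

\textsc{Claim 2:} For some $n$ and $p$, the sequence $\mu^n$ is as required.

Suppose not. Let $(n(i))_i$ take every value infinitely often. We choose recursively $k_0<k_1<\dots$ and sets $u_i\in\C$, and we write $V_i=\bigcup_{j<i}u_j$. We will have $\lambda(V_i)\le\delta$.

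When a number $n$ appears for the first time, say as $n(i)$, take $p\ge n$ with $V_i\in\C_p$, and a heavy piece, $p$-controlled by $\lambda$, on which $\mu^n$ is not $60\delta$-correct. After passing to a subpiece and to a suitable resolution, we have terms $(s^n_k,L^n_k,\nu^n_k)$, for $k\in B_n$, such that
$$\|\nu^n_k\|>1-\delta,\qquad\|\mu^n_k-\nu^n_k\|_{L^n_k}>60\delta,$$
and $|\nu^n_k|$ converges pointwise on $\C$ to a measure $\lambda_n$. Then $\lambda_n\le\lambda+2\delta$ on $\C_p$. In particular, $\lambda_n(V_i)\le3\delta$.

At every step $i$, with $n=n(i)$, choose $k_i\in B_n$ so large that $V_i\in\C_{k_i}$, that $|\nu^n_{k_i}|(V_i)<5\delta$, and that $u_i=s^n_{k_i}$ has measure less than $2^{-i-1}\delta$ for $\lambda$ and for all the $\lambda_{n'}$ defined so far. The last requirement keeps $\lambda_n(V_i)\le4\delta$ at all later steps, so the choice is always possible.

The sets $s_{k_i}=u_i\setminus V_i$ form a piece. Take its resolution $(L_{k_i},\nu_{k_i})$ with $L_{k_i}=L^{n(i)}_{k_i}$. We obtain an element of $X$, which belongs to some $X_n$. Let $i$ run through the steps with $n(i)=n$. By the definition of a resolution, $\nu_{k_i}$ differs from the restriction of $\nu^n_{k_i}$ to the complement of $V_i$ by a norm null sequence. So for large $i$ the term at $k_i$ is $n$-active and $\|\nu_{k_i}-\nu^n_{k_i}\|<6\delta$. By \eqref{candidate}, $\|\mu^n_{k_i}-\nu^n_{k_i}\|_{L^n_{k_i}}<56\delta$. This is a contradiction.
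\end{proof}

\begin{lemma}\label{allmeasures}
There is a sequence $\mu$ of measures of norm at most $2$ such that every heavy piece has a subpiece on which $\mu$ is $302\delta$-correct.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the weak$^*$ compact metrizable set of positive measures on $\Delta$ of norm at most one. Say that a piece is located at $\lambda\in\Lambda$ if $\limsup|\nu_k|(W)\le\lambda(W)+\delta$ for all resolutions and all $W\in\C$.

Every heavy piece has a subpiece located at some $\lambda$. To see this, take a resolution which witnesses heaviness, and a subsequence along which $|\nu_k|$ converges on $\C$ to some $\lambda$. Then $\|\lambda\|>1-\delta$, and every finer resolution $\nu'$ satisfies
$$\limsup|\nu'_k|(W)\le1-\lambda(\Delta\setminus W)\le\lambda(W)+\delta.$$

Given $\lambda_0,\lambda_1\in\Lambda$, apply \ref{onemeasure} to $\lambda_0+\lambda_1$. Every piece located close enough to $\lambda_0$ or to $\lambda_1$ is $p$-controlled by $\lambda_0+\lambda_1$. By the compactness of $\Lambda^2$ and the Lebesgue number lemma, there are therefore a finite open cover $O_1,\dots,O_r$ of $\Lambda$ and sequences $\mu^{ij}=\mu^{ji}$ of measures of norm at most $2$, such that $\mu^{ij}$ is $60\delta$-correct on all heavy pieces located at points of $O_i\cup O_j$.

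Call $i$ dominant at $k$ if $\|\mu^{ii}_k-\mu^{ij}_k\|<121\delta$ for all $j$. If $i$ and $j$ are both dominant at $k$, then $\|\mu^{ii}_k-\mu^{jj}_k\|<242\delta$. Put $\mu_k=\mu^{jj}_k$ for some $j$ dominant at $k$, and $\mu_k=0$ if there is none.

Consider a heavy piece $(s_k)_{k\in B}$ located at a point of $O_i$. Take a resolution so fine that the norms $\|\mu^{ii}_k-\mu^{ij}_k\|$ are attained on $\C_{L_k}$ up to a null sequence. It shows that $i$ is dominant at all but finitely many $k\in B$. Hence $\mu$ is $302\delta$-correct on this piece.
\end{proof}

\subsection{The lifting theorem}

\begin{proof}[Proof of Theorem \ref{canonical}]
Suppose first that $\theta(R)=1$. Extend the measures from \ref{allmeasures} to functionals $\varphi_k$ on $\ell_\infty$ of norm at most $2$, and put $Tf=[(\varphi_k(f))_k]$. We claim that $\theta(R-\frac\delta3T)\le1-\delta/6$.

Let $h$ be a test sequence of $\C$-simple functions of norm at most one, along which $\gamma_k(h)\to c$ and $\mu_k(h_k)\to c'$. If $c\le1-\delta$, then $c-\delta c'/3\le1-\delta/3$. If $c>1-\delta$, then the supports of the $h_k$ form a heavy piece. So $c'\ge c-302\delta>1/2$, and $c-\delta c'/3\le1-\delta/6$. The same applies to $-h$, and the claim follows from \ref{diagonal}(3).

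Now let $R$ be arbitrary. Apply the above repeatedly, after scaling, and sum the resulting geometric series. We get functionals $\varphi_k$ of norm at most $4\theta(R)\le4\|R\|$ such that $R'f=Rf-[(\varphi_k(f))_k]$ satisfies $\theta(R')=0$.

For every disjoint sequence $(a_l)$ in $\C$ we have $\|R'\chi_{a_l}\|\to0$. Otherwise the matrix part of $c\mapsto R'(\sum c_l\chi_{a_l})$ would have infinitely many entries bounded away from $0$, in distinct rows and distinct columns, which contradicts $\theta(R')=0$. So the set $\mathcal W$ of the functionals $f\mapsto(R'f)(y)$ on $C(\Delta)$, for $y\in\N^*$, is relatively weakly compact.

For $a\in\C$ fix a bounded sequence $f_a$ with $[f_a]=R'\chi_a$. All cluster points of the sequence $k\mapsto(f_a(k))_{a\in\C}$, which lies in a compact metrizable cube, belong to $\mathcal W$. So there are $\sigma_k\in\mathcal W$ with $\sigma_k(a)-f_a(k)\to0$ for all $a\in\C$. By weak compactness, $\sigma_k(h_k)\to0$ for every test sequence in $C(\Delta)$. Hence the measures $\mu^\C_k=\varphi_k|C(\Delta)+\sigma_k$ satisfy (1) and (2), and their norms are at most $4\|R\|+5\|R\|$.

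Finally, let $\C\subseteq\D$. The differences in question form a weak$^*$ null sequence by (1). They form a relatively weakly compact set by (2) and Grothendieck's criterion, because $\gamma$ does not depend on the algebra. So they tend to $0$ weakly.
\end{proof}

Call a function or a set in $\beta\N$ $\C$-measurable if it is the pullback of a Borel function or set under the canonical surjection $\beta\N\to\Delta_\C$. Any countably many Baire functions on $\beta\N$ are $\C$-measurable for a single countable $\C$.

\begin{corollary}[OCA+MA]\label{baire}
The formula $\widehat Rf=[(\mu^\C_k(f))_k]$, where $f$ is bounded and $\C$-measurable, defines an operator from the space of bounded Baire functions on $\beta\N$ into $E$ which extends $R$. If $R$ is negligible, then $\widehat R$ vanishes on the functions supported in $\N$.
\end{corollary}

\begin{proof}
The value does not depend on $\C$, by the last part of \ref{canonical}. Let $R$ be negligible and let $\C$ contain the finite sets. By \ref{canonical}(1), $\mu^\C_k(\{i\})\to0$ for each $i\in\N$. By \ref{diagonal}(2) and \ref{canonical}(2), $\mu^\C_k(h_k)\to0$ for every test sequence of finitely supported functions. Together these give $|\mu^\C_k|(\N)\to0$.
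\end{proof}

\section{$\ell_\infty$-sums of operators under PFA}

\subsection{Measure algebras}

By a measure algebra we mean a complete Boolean algebra $\A$ which carries a finite, strictly positive, countably additive measure. The space $L_\infty(\A)$ is injective.

\begin{proposition}[$\bb=\omega_2$]\label{linfty}
If $\A$ is a measure algebra of cardinality at most $\omega_2$, then $L_\infty(\A)$ is isometric to a complemented subspace of $E$.
\end{proposition}

\begin{proof}
By injectivity and Maharam's theorem, it is enough to embed the space $L_\infty(\{0,1\}^{\omega_2})$ isometrically into $\ell_\infty(2^{<\N})/c_0(2^{<\N})$. By \ref{injections} there are injections $e_C:C\times\N\to\N$, for countable $C\subseteq\omega_2$, such that $e_{C'}$ almost extends $e_C$ when $C\subseteq C'$. Let $F_n(C)$ be the finite set of those $\xi\in C$ for which some value $e_C(\xi,i)$ is below $n$, and let $p^C_n(\xi)$ be the largest such value. The sets $F_n(C)$ increase to $C$, and each $p^C_n$ is injective. If $C\subseteq C'$, then for all large $n$ we have $F_n(C')\cap C=F_n(C)$, and $p^{C'}_n$ extends $p^C_n$.

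Suppose that $g\in L_\infty(\{0,1\}^{\omega_2})$ depends only on the coordinates in $C$. For $t\in2^n$, let $U_Cg(t)$ be the mean of $g$ over the cylinder
$$\{x:x(\xi)=t(p^C_n(\xi))\text{ for all }\xi\in F_n(C)\}.$$
The class of $U_Cg$ modulo $c_0(2^{<\N})$ does not depend on $C$, so it depends linearly on $g$. The values of $U_Cg$ on $2^n$ are exactly the values of the conditional expectation of $g$ given the coordinates in $F_n(C)$. By the martingale convergence theorem, this class has norm $\|g\|_\infty$.
\end{proof}

\begin{lemma}[PFA]\label{locallymeasure}
Let $\A$ be a complete c.c.c.\ Boolean algebra in which every countable set is included in a $\sigma$-complete subalgebra that is a measure algebra. Then $\A$ is a measure algebra.
\end{lemma}

\begin{proof}
Any countably many maximal antichains lie in one such subalgebra, so $\A$ is weakly distributive. By \cite{BJP,Vel2}, the P-ideal dichotomy implies that every weakly distributive complete c.c.c.\ algebra carries a strictly positive continuous submeasure. Let $\phi$ be such a submeasure on $\A$. On each of the subalgebras in the hypothesis, $\phi$ is absolutely continuous with respect to a measure, and hence uniformly exhaustive. A failure of uniform exhaustivity is witnessed by countably many elements, so $\phi$ is uniformly exhaustive on $\A$. By the theorem of Kalton and Roberts \cite{KaR}, $\phi$ is equivalent to a finitely additive measure. This measure is strictly positive and countably additive, since $\phi$ is strictly positive and continuous.
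\end{proof}

\subsection{Products of negligible operators}

Since $E\sim E\oplus E$, the operators between Banach spaces which factor through $E$ form an operator ideal.

\begin{theorem}[PFA]\label{sums}
If $N_1$ and $N_2$ are negligible operators on $E$, then the operator $(N_1N_2)^\infty$ on $\ell_\infty(E)$ factors through $E$.
\end{theorem}

\begin{proof}
Let $Rf=N_2[f]$, let $\mu^\C_k$ and $\widehat R$ be as in \ref{canonical} and \ref{baire}, and put $S=N_1\widehat R$. Let $\J$ be the ideal of those Baire sets $Z\subseteq\beta\N$ for which $Sf=0$ whenever $f$ is supported in $Z$. By \ref{baire}, $\N\in\J$. By \ref{singular}, every disjoint family of Baire sets outside $\J$ is countable.

Take a maximal disjoint family of Baire sets which are outside $\J$ but are countable unions of members of $\J$. It is countable. Let $Z$ be its union together with $\N$. Then $Z$ is the union of an increasing sequence of sets $Z_j\in\J$ with $Z_0=\N$. By maximality, $\J$ restricted to $Y=\beta\N\setminus Z$ is a $\sigma$-ideal. We have $N_1N_2=T_Z+T_Y$, where
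$$T_Z[f]=S(f\chi_Z),\qquad T_Y[f]=S(f\chi_Y).$$
These operators are well defined, since $\N\in\J$. We treat them separately.

\textsc{Claim 1:} $T_Z^\infty$ factors through $E$.

The sets $W_j=Z\setminus Z_j$ are disjoint from $\N$ and decrease to $\emptyset$. Given a bounded sequence $(f_j)$ in $\ell_\infty$, choose $\C$ for which all the $f_j$ and $Z_j$ are measurable, and put
$$b(j,k)=\mu^\C_k(f_j\chi_{W_j}).$$
If we enlarge $\C$, then $b(j,k)$ changes by $\sigma_k(f_j\chi_{W_j})$, where $(\sigma_k)$ is weakly null in $M(\Delta_\C)$. For a fixed $j$ this tends to $0$ as $k\to\infty$. By uniform countable additivity, it also tends to $0$ as $j\to\infty$, uniformly in $k$. So the change belongs to $c_0(\N\times\N)$. Also, $b$ depends only on the classes $[f_j]$. We have thus defined an operator
$$\ell_\infty(E)\to\ell_\infty(\N\times\N)/c_0(\N\times\N)\sim E.$$
Follow it by the operator $[b]\mapsto(N_1[b(j,\cdot)])_j$ into $\ell_\infty(E)$. The $j$-th coordinate of the result is $S(f_j\chi_{W_j})$, which equals $T_Z[f_j]$ because $Z_j\in\J$.

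\textsc{Claim 2:} The algebra $\A$ of Baire subsets of $Y$ modulo $\J$ is a measure algebra.

As $\J$ is a $\sigma$-ideal on $Y$, the algebra $\A$ is $\sigma$-complete, and any $\omega_1$ disjoint elements of $\A$ have disjoint representatives. So $\A$ is c.c.c.\ and complete. Let $\C$ be such that $Y$ is $\C$-measurable, let $\Sigma$ be the $\sigma$-algebra of $\C$-measurable subsets of $Y$, and let $\A_\C$ be its image in $\A$. By \ref{locallymeasure}, it is enough to show that $\A_\C$ is a measure algebra.

For a countable $\D\supseteq\C$ put $\lambda_\D=\sum_k2^{-k}|\mu^\D_k|$. By the c.c.c., there is a $\lambda_\D$-null set $Y_\D\in\Sigma$ which includes, modulo $\J$, every $\lambda_\D$-null member of $\Sigma$. The part of $\A_\C$ below $Y\setminus Y_\D$ is then a quotient of a measure algebra by a $\sigma$-ideal, so it is a measure algebra.

Let $Y'\in\Sigma\setminus\J$. Choose $f$ supported in $Y'$ with $Sf\ne0$, and $\D\supseteq\C$ such that $f$ is $\D$-measurable. Since $\widehat R(f\chi_{Y_\D})=0$, we have $Y'\setminus Y_\D\notin\J$. So the elements below which $\A_\C$ is a measure algebra are dense in $\A_\C$. By the c.c.c., $\A_\C$ is a countable product of measure algebras, and the claim follows.

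By the definition of $\J$, the operator $T_Y$ factors through $L_\infty(\A)$. Hence $T_Y^\infty$ factors through $\ell_\infty(L_\infty(\A))=L_\infty(\A^\N)$. There are only $\cc=\omega_2$ Baire sets in $\beta\N$, so $|\A^\N|\le\omega_2$. By \ref{linfty}, $T_Y^\infty$ factors through $E$.
\end{proof}

\section{Complemented subspaces of $\ell_\infty/c_0$ under PFA}

The following lemma is a version of the decomposition method in which the infinite sums need not be subspaces of $E$.

\begin{lemma}\label{swindle}
Let $u:X\to X_0$ and $v:X_0\to X$ be operators between Banach spaces. If $(I-vu)^\infty$ and $(I-uv)^\infty$ factor through $E$, then $X\oplus E\sim X_0\oplus E$.
\end{lemma}

\begin{proof}
The operators $I-vu$ and $I-uv$ also factor through $E$. Call $a:X\to E$ admissible for $u$ if $(u,a):X\to X_0\oplus E$ has a left inverse. If $I-vu=ba$ is a factorization through $E$, then $a$ is admissible. For an admissible $a$, let $Y(u,a)$ be the cokernel of $(u,a)$. It has three properties.
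\begin{enumerate}
\item $X\oplus Y(u,a)\sim X_0\oplus E$. This is clear.
\item $Y(u,a)$ is isomorphic to a complemented subspace of $E$. Indeed, the quotient map $(\kappa_0,\kappa_1):X_0\oplus E\to Y(u,a)$ has a right inverse. It factors through $E$, because $\kappa_0=-\kappa_1av+\kappa_0(I-uv)$.
\item $Y(u,a)\oplus E\sim Y(u,a')\oplus E$ if $a'$ is also admissible. Indeed, $a'=c\circ(u,a)$ for some operator $c$. So the automorphism $(x,y,y')\mapsto(x,y,y'-c(x,y))$ of $X_0\oplus E\oplus E$ shows that the cokernel of $(u,a,a')$ is isomorphic to $Y(u,a)\oplus E$. The situation is symmetric in $a$ and $a'$.
\end{enumerate}
All this applies to $u^\infty$ as well. Let $Y=Y(u,a)$ and $Y_\infty=Y(u^\infty,a_\infty)$ for some admissible $a$ and $a_\infty$. Splitting off the first coordinate identifies $u^\infty$ with $u\oplus u^\infty$. The operator $a\oplus a_\infty$, into $E\oplus E\sim E$, is admissible for the latter, and the corresponding cokernel is $Y\oplus Y_\infty$. By (3),
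$$Y\oplus Y_\infty\oplus E\sim Y_\infty\oplus E.$$
By (2), there is $Y'$ with $Y_\infty\oplus Y'\sim E$. Adding $Y'$ to both sides gives $Y\oplus E\sim E$. By (1), $X\oplus E\sim X\oplus Y\oplus E\sim X_0\oplus E$.
\end{proof}

The matrix operators on $E$ are the operators $[M]$ induced by operators $M$ on $c_0$, where we identify $E$ with $c_0^{**}/c_0$ (see \cite[Section 2]{KR}). They form an algebra, and $[M]=0$ if, and only if, $M$ is compact.

Let $P$ be a projection on $E$. By \ref{decomposition}, $P=Q+N$, where $Q$ is a matrix operator on $E$ and $N$ is negligible. By \ref{singular} and \ref{norm}, $Q^2=Q$. Moreover, $Q=[M_0]$ for some projection $M_0$ on $c_0$. To see this, let $Q=[M]$. As $M^2-M$ is compact, the spectrum of the complexification of $M$ can accumulate only at $0$ and $1$. Let $M_0$ be its Riesz projection for a circle with center $1$ and radius less than $1$ which misses the spectrum. Then $M_0$ is real and $M-M_0$ is compact.

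By Pe\l czy\'nski's theorem (\cite[Theorem 2.a.3]{LT}), the range of $M_0$ is finite dimensional or isomorphic to $c_0$. Accordingly, either $Q=0$ or $Q(E)\sim E$.

\begin{theorem}[PFA]\label{absorption}
If $X$ is a complemented subspace of $E$, then $X\oplus E\sim E$.
\end{theorem}

\begin{proof}
Let $X=P(E)$, with $P=Q+N$ as above, and let $X_0=Q(E)$. Put $u=Q|X$ and $v=P|X_0$. Since $N^2=P-PQ-QP+Q$, we have
$$I-vu=N^2|X,\qquad I-uv=N^2|X_0.$$
The spaces $\ell_\infty(X)$ and $\ell_\infty(X_0)$ are complemented in $\ell_\infty(E)$. So \ref{sums} shows that the hypothesis of \ref{swindle} holds. Hence $X\oplus E\sim X_0\oplus E\sim E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=P(E)$ and $P=Q+N$ as above.

Suppose that $Q\ne0$. There are operators $U,V$ on $c_0$ with $VM_0U=I$. Then $[V]P[U]-I$ is negligible, so it vanishes on $\ell_\infty(A)/c_0(A)$ for some infinite $A$. Hence the identity of $E$ factors through $P$, and $X\sim X_1\oplus E$ for some $X_1$. By \ref{absorption},
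$$X\sim X_1\oplus E\oplus E\sim X\oplus E\sim E.$$

Suppose that $Q=0$, so that $P$ is negligible. Let $F\subseteq\N^*$ be the complement of the union of all clopen sets $O$ such that $P$ vanishes on the functions supported in $O$. Then $Px=\widetilde P(x|F)$ for some operator $\widetilde P:C(F)\to X$. Every nonempty clopen subset of $F$ supports a function $f$ of norm one with $\widetilde Pf\ne0$.

If $F$ were not c.c.c., we would get disjointly supported functions $f_\alpha$ of this kind for $\alpha<\omega_1$. The vectors $x_\alpha=\widetilde Pf_\alpha$ satisfy $Px_\alpha=x_\alpha\ne0$, which contradicts \ref{singular}. So $F$ is a closed c.c.c.\ subspace of $\N^*$. Such a space is extremally disconnected (see \cite{vM}), and hence $C(F)$ is injective. The identity of $X$ factors through $C(F)$, so $X$ is injective.

This proves the dichotomy. For (1), note that at least one of $Q$ and $I-Q$ is nonzero, so the first case applies to $P$ or to $I-P$. For (2), if $X$ contains a complemented copy of $E$, then $X\sim X\oplus E\sim E$ by \ref{absorption}.
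\end{proof}

\section{Open problems and final remarks}\label{final}

The two alternatives in \ref{main} exclude each other, since $E$ is not injective \cite{Amir}. The first one cannot be replaced by ``finite dimensional or isomorphic to $\ell_\infty$''. By \ref{linfty}, under PFA the spaces $L_\infty(\{0,1\}^\kappa)$, for $\kappa=\omega,\omega_1,\omega_2$, are all complemented in $E$, and they are pairwise nonisomorphic by \cite{Ros}. The proof also gives a closure property of the injective subspaces.

\begin{corollary}[PFA]
If an injective Banach space $X$ embeds isomorphically into $E$, then so does $\ell_\infty(X)$.
\end{corollary}

\begin{proof}
A projection $P$ onto a copy of $X$ is negligible, since otherwise $X\sim E$. By \ref{sums}, $P^\infty=(PP)^\infty$ factors through $E$.
\end{proof}

\begin{problem}
Assume PFA. Which injective Banach spaces embed into $\ell_\infty/c_0$?
\end{problem}

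Apart from Lemma \ref{locallymeasure}, which uses the P-ideal dichotomy, the proof of \ref{main} uses only OCA+MA.

\begin{problem}
Does OCA+MA, or OCA alone, imply that $\ell_\infty/c_0$ is primary?
\end{problem}

Our methods say nothing about the Cohen model, for which the question of primariness was asked in \cite{BK}. They also do not decide the following case of a problem from \cite[Section 7]{KR}. Under CH the answer is negative \cite{CP}.

\begin{problem}
Does PFA imply that every isomorphic copy of $\ell_\infty/c_0$ in $\ell_\infty/c_0$ is complemented?
\end{problem}

\section{Appendix}

\subsection{Two consequences of Martin's Axiom}

Part (1) below is a form of a lemma of Veli\v ckovi\'c \cite{Vel}.

\begin{lemma}[MA$_{\omega_1}$]\label{martin}
Let $r_\alpha\in2^\N$, for $\alpha<\omega_1$, be distinct.
\begin{enumerate}
\item If $\{A_\alpha:\alpha<\omega_1\}$ is almost disjoint, then there are $e_0,e_1:\N\to2^{<\N}$ with $|e_i(k)|=k$ such that, for uncountably many $\alpha$, all but finitely many $k\in A_\alpha$ satisfy $r_\alpha|k\in\{e_0(k),e_1(k)\}$.
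\item If $\K$ is an uncountable family of pairwise disjoint compact subsets of $2^\N$, then there are uncountably many pairwise disjoint compact subsets of $2^\N$, each of which includes uncountably many members of $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A condition is $(n,e_0,e_1,F)$, where $e_0,e_1$ are defined on $n$ with $|e_i(k)|=k$, the set $F\subseteq\omega_1$ is finite, and $A_\alpha\cap A_\beta\subseteq n$ for distinct $\alpha,\beta\in F$. A stronger condition extends all the coordinates and satisfies $r_\alpha|k\in\{e_0(k),e_1(k)\}$ for all $\alpha\in F$ and all new $k\in A_\alpha$. Two conditions with the same $(n,e_0,e_1)$ are compatible: use $e_0$ for the first finite set and $e_1$ for the second. So the forcing is $\sigma$-linked, and $n$ can always be increased. Apply MA to the product of countably many copies with finite supports. We get countably many pairs $(e_0,e_1)$ such that each $\alpha$ is served by one of them. One pair serves uncountably many $\alpha$.

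(2) Take distinct $K_{\xi,\alpha}\in\K$ for $\xi,\alpha<\omega_1$. A condition is $(n,g,F)$, where $g:2^\N\to2^n$ is continuous, $F\subseteq\omega_1\times\omega_1$ is finite, and $g$ has the constant value $r_\xi|n$ on $K_{\xi,\alpha}$ for $(\xi,\alpha)\in F$. A stronger condition enlarges $F$ and extends each $g(x)$. This forcing is $\sigma$-centered. The number $n$ can always be increased, because the sets $K_{\xi,\alpha}$ are compact and disjoint. As in (1), we get countably many continuous maps $g_i:2^\N\to2^\N$ such that each $K_{\xi,\alpha}$ is included in some $g_i^{-1}(r_\xi)$. For some $i$ there are uncountably many $\xi$ such that $g_i^{-1}(r_\xi)$ includes uncountably many $K_{\xi,\alpha}$.
\end{proof}

\subsection{Baire category}

The next lemma isolates the diagonal argument used in \cite{Vel}.

\begin{lemma}\label{category}
Let $X_i$, for $i\in\N$, be nonempty compact zero-dimensional metrizable spaces, and let $\prod_iX_i=\bigcup_nS_n$. Suppose that every section of $S_n$ over a point of $\prod_{i\le n}X_i$ is Borel. Then there are $n$, points $x_i\in X_i$ for $i<n$, and nonempty open sets $O\subseteq X_n$ and $O'\subseteq\prod_{i>n}X_i$ such that, for comeager many $x\in O$, the section of $S_n$ over $(x_0,\dots,x_{n-1},x)$ is comeager in $O'$.
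\end{lemma}

\begin{proof}
Suppose not. We construct points $x_n$, nonempty clopen sets $O_n\subseteq\prod_{i\ge n}X_i$, and an increasing sequence of countable families $\mathcal U_n$ of open subsets of $\prod_iX_i$. We require that the section of each $U\in\mathcal U_n$ over $(x_i)_{i<n}$ be dense in $O_n$. Start with the whole product and with $\mathcal U_0=\emptyset$.

At stage $n$, shrink $O_n$ to a nonempty clopen box $O\times O'$ included in the section of one member of $\mathcal U_n$, if there is any. These members are chosen so that each set in $\bigcup_n\mathcal U_n$ is treated at some stage. By the Kuratowski--Ulam theorem and our assumption, there is $x_n\in O$ such that the sections over $(x_i)_{i\le n}$ of all members of $\mathcal U_n$ are dense in $O'$, while the section of $S_n$ is not comeager in $O'$. The latter section is meager in some nonempty clopen $O_{n+1}\subseteq O'$. Choose countably many dense open subsets $V$ of $O_{n+1}$ whose intersection misses it. Obtain $\mathcal U_{n+1}$ by adding the sets $\prod_{i\le n}X_i\times V$ to $\mathcal U_n$.

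The point $(x_i)_i$ belongs to every member of $\bigcup_n\mathcal U_n$, and so to no $S_n$. This is a contradiction.
\end{proof}

We recall the theorem of Kalton and Roberts on nearly additive functions (\cite[Theorem 4.1]{KaR}). If a real function $\vartheta$ on an algebra of sets satisfies $\vartheta(\emptyset)=0$ and $|\vartheta(a\cup b)-\vartheta(a)-\vartheta(b)|\le\varepsilon$ for all disjoint $a,b$, then $\vartheta$ is uniformly within $45\varepsilon$ of a finitely additive function.

\begin{lemma}\label{ulam}
Let $S:\ell_\infty\to E$ be an operator, let $O\subseteq\wp(\N)$ be nonempty and open, and let $\varepsilon>0$. Suppose that $\Theta:O\to[-1,1]^\N$ is continuous and that $\|[\Theta(a)]-S\chi_a\|\le\varepsilon$ for comeager many $a\in O$. Then $S$ is within $6000\varepsilon$ of a matrix operator.
\end{lemma}

\begin{proof}
The operator $S_L$ is a matrix operator for every $L\in\N$. So, after discarding finitely many coordinates and subtracting a fixed sequence from $\Theta$, we may assume that $O=\wp(\N)$. The map $\Theta$ remains bounded.

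For comeager many pairs $(a,b)$ of disjoint sets we have $\|[\Theta(a\cup b)-\Theta(a)-\Theta(b)]\|\le3\varepsilon$. By the Baire theorem there are $k_0$, $L$ and disjoint $\sigma,\tau\subseteq L$ such that
$$|\Theta(\sigma\cup\tau\cup a\cup b)(k)-\Theta(\sigma\cup a)(k)-\Theta(\tau\cup b)(k)|\le4\varepsilon$$
for all $k\ge k_0$ and all disjoint $a,b\subseteq\N\setminus L$. Apply this to the pairs $(a\cup b,\emptyset)$, $(a,b)$, $(b,\emptyset)$ and $(\emptyset,b)$. It follows that $\vartheta_k(a)=\Theta(\sigma\cup a)(k)-\Theta(\sigma)(k)$ is additive up to $16\varepsilon$. So $\vartheta_k$ is within $720\varepsilon$ of a bounded finitely additive function on $\wp(\N\setminus L)$. Let $m_k\in\ell_1(\N\setminus L)$ agree with that function on finite sets. By continuity, $|\vartheta_k(a)-m_k(a)|\le720\varepsilon$ for all $a\subseteq\N\setminus L$. The $m_k$ are bounded, and we put $m_k=0$ for $k<k_0$.

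Let $S'=S_{\N\setminus L}-[M]$ and $x=[\Theta(\sigma)]-S\chi_\sigma$. Then $\|S'\chi_a-x\|\le721\varepsilon$ for comeager many $a\subseteq\N\setminus L$. Hence there are a partition of $\N\setminus L$ into finite intervals and a set $w$ such that this inequality holds for every set which agrees with $w$ on infinitely many intervals. Let $H$ be the union of the even intervals, or of the odd ones. For $a\subseteq H$, the inequality holds for both $a\cup(w\setminus H)$ and $w\setminus H$, so $\|S'\chi_a\|\le1442\varepsilon$. Therefore $\|S'\|\le4\cdot1442\varepsilon$.
\end{proof}

\subsection{Coherent injections}

Koszmider \cite{Kos} constructed in ZFC coherent finite-to-one functions on the countable subsets of each $\omega_n$. We need injections, and we obtain them by a similar induction along a chain in $\wp(\N)/\Fin$. Coherent injections on $\omega_1$ are used in \cite{KoR} to embed the space of countably supported bounded functions on $\omega_1$ into $E$.

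\begin{lemma}[$\bb=\omega_2$]\label{injections}
There are injections $e_C:C\to\N$, for countable $C\subseteq\omega_2$, such that $e_{C'}|C=_*e_C$ whenever $C\subseteq C'$.
\end{lemma}

\begin{proof}
Since $\bb=\omega_2$, there is a $\subseteq_*$-increasing sequence $(Q_\gamma)_{\gamma<\omega_2}$ of subsets of $\N$ such that $Q_0=\emptyset$ and each $Q_{\gamma+1}\setminus Q_\gamma$ is infinite. By induction on $\delta<\omega_2$ we define coherent injections $e_C$, for countable $C\subseteq\delta$, such that
\begin{equation}\label{range}
e_C[C]\subseteq_*Q_\gamma\setminus Q_\beta\quad\text{whenever }C\subseteq[\beta,\gamma).
\end{equation}
At a successor step, extend each injection arbitrarily to the new point. At limit steps of uncountable cofinality there is nothing to do.

Let $\delta=\sup_n\delta_n$, where $0=\delta_0<\delta_1<\cdots$, and put
$$I_n=[\delta_n,\delta_{n+1}),\qquad H_n=(Q_\delta\cap Q_{\delta_{n+1}})\setminus\bigcup_{i\le n}Q_{\delta_i}.$$
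The sets $H_n$ are pairwise disjoint. For a countable $C\subseteq I_n$, the range of $e_C$ is almost included in $H_n$. It also omits infinitely many points of $H_n$, because it is almost disjoint from $Q_{\delta_n+1}\setminus Q_{\delta_n}$. Consequently:
\begin{enumerate}
\item[$(*)$] if $C'\subseteq C\subseteq I_n$, then every injection from $C'$ into $H_n$ which is almost equal to $e_C|C'$ extends to an injection from $C$ into $H_n$ which is almost equal to $e_C$.
\end{enumerate}
Indeed, extend it by the values of $e_C$, and then correct finitely many values on $C\setminus C'$.

Write $\delta$ as the union of a nondecreasing sequence $(C_\alpha)_{\alpha<\omega_1}$ of countable sets. We construct functions $h_\alpha$ on $C_\alpha$ such that $h_\alpha|C_\beta=_*h_\beta$ for $\beta<\alpha$, and such that each $h_\alpha|(C_\alpha\cap I_n)$ is an injection into $H_n$ which is almost equal to $e_{C_\alpha\cap I_n}$. For $\alpha=0$ use $(*)$ with $C'=\emptyset$. For $\alpha>0$ take a nondecreasing sequence $(\alpha_i)$ cofinal in $\alpha$. Choose $0=n_0<n_1<\cdots$ so that, for $j<i$, the functions $h_{\alpha_i}$ and $h_{\alpha_j}$ agree on $C_{\alpha_j}\setminus\delta_{n_i}$. For $n\in[n_i,n_{i+1})$, use $(*)$ to extend $h_{\alpha_i}|(C_{\alpha_i}\cap I_n)$ to $C_\alpha\cap I_n$. The resulting $h_\alpha$ agrees with $h_{\alpha_j}$ above $\delta_{n_j}$, and almost agrees with it on each of the finitely many earlier intervals.

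For a countable $C$ unbounded in $\delta$, put $e_C=h_\alpha|C$, where $\alpha$ is least with $C\subseteq C_\alpha$. Coherence is preserved, since a bounded set meets only finitely many $I_n$. The range of $e_C$ is included in $Q_\delta$. If $C\cap\beta=\emptyset$ and $\beta\le\delta_n$, then $e_C[C\setminus\delta_n]$ is disjoint from $Q_{\delta_n}$, and $e_C[C\cap\delta_n]$ is almost disjoint from $Q_\beta$ by the inductive hypothesis. So \eqref{range} holds.

Every countable subset of $\omega_2$ is bounded, so the induction defines all the $e_C$.
\end{proof}

\end{document}
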